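\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\was}{\mathcal{W}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\title{Wasserstein barycenters on normed spaces\\ and Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

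\begin{abstract}
We prove that a synthetic lower bound on the Ricci curvature does not make Wasserstein barycenters absolutely continuous, even when geodesics do not branch. On a plane with a smooth, strictly convex norm, the barycenter of three smooth densities can put almost all its mass on a set of dimension one. We then characterise the norms for which barycenters are always absolutely continuous, among all norms in dimension two, and among the $2$-uniformly convex or definable norms in any dimension. We also prove absolute continuity on every complete reversible Finsler manifold, with no assumption on the curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the regularity of Wasserstein barycenters over spaces which are not Euclidean at small scales. Our main examples are finite-dimensional normed spaces and Finsler manifolds, with their natural distance and volume.

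Let $(E,d)$ be a proper geodesic space with a Radon measure $\mm$. We write $(\was(E),d_W)$ for its quadratic Wasserstein space, and $\was^{ac}(E)$ for the measures in $\was(E)$ having a density with respect to $\mm$. A \emph{barycenter} of $\PP\in\was(\was(E))$ is a minimiser of
$$\mu\longmapsto \int_{\was(E)} d_W(\mu,\nu)^2\diff\PP(\nu).$$
There is always at least one \cite{LGL}. We say that $(E,d,\mm)$ \emph{has regular barycenters} if every barycenter of every $\PP$ with $\PP(\was^{ac}(E))>0$ is absolutely continuous.

The study of this property starts with Agueh and Carlier \cite{AC}, who treated finite families of measures in Euclidean space. Under various assumptions on $\PP$, their theorem was extended to compact Riemannian manifolds by Kim and Pass \cite{KP}, to Aleksandrov spaces by Jiang \cite{Jiang}, and to RCD spaces by Han, Liu and Zhu \cite{HLZ}. Ma \cite{Ma} proved that complete Riemannian manifolds with Ricci curvature bounded below have regular barycenters in the above sense. For finite families, there are also results for smooth non-degenerate costs \cite{Pass,BFR1}, for powers of the Euclidean distance \cite{BFR2}, and for ideal sub-Riemannian manifolds \cite{Lin}.

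The property fails on metric graphs. Bertrand and Ma \cite{BM} showed that a barycenter can have atoms at the vertices, and that it has no other singular part. They point out two features which separate graphs from the spaces above: geodesics branch, and no curvature-dimension condition $CD(K,N)$ holds. This raises the question of whether a non-branching $CD(K,N)$ space has regular barycenters.

The model case is $\R^n$ with a strictly convex norm and the Lebesgue measure. This space is non-branching and satisfies $CD(0,n)$ \cite[concluding chapter]{Villani}, and optimal plans starting from an absolutely continuous measure are unique and induced by maps \cite{GM}. The closest earlier work is that of Han and Liu on Jensen's inequality for the entropy at barycenters. They proved that only Euclidean norms satisfy it \cite{HL1}, and that smooth norms with everywhere positive curvature satisfy it up to an additive constant \cite{HL2}. For the latter norms, the barycenter of finitely many measures of finite entropy is therefore absolutely continuous. In particular, Jensen's inequality may fail while absolute continuity persists.

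Our first result answers the question in the negative, with smooth data.

\begin{thm}\label{thm-example}
There exist a strictly convex norm on $\R^2$, of class $C^\infty$ away from the origin, and a compact set $\N\subset\R^2$ of Hausdorff dimension $1$, with the following properties.
\begin{enumerate}[(a)]
\item For every $\delta>0$ there are probability measures $\nu_1,\nu_2,\nu_3$ with densities in $C_c^\infty(\R^2)$ such that $\frac13\sum_i\delta_{\nu_i}$ has a unique barycenter $\mu$, and $\mu(\N)\ge1-\delta$.
\item With bounded, compactly supported densities instead of smooth ones, the same holds with $\mu(\N)=1$.
\end{enumerate}
\end{thm}

\begin{rmk}
Three measures are needed. The barycenter of two such densities lies on the unique geodesic joining them, so it is absolutely continuous by the $CD(0,2)$ condition.
\end{rmk}

Our second result identifies the geometric conditions which do govern regularity. Given a norm, put $h=\frac12\|\cdot\|^2$. The norm is \emph{$2$-uniformly smooth} if $h$ has a Lipschitz gradient, and \emph{$2$-uniformly convex} if the dual norm is $2$-uniformly smooth.

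\begin{thm}\label{thm-norms}
If $(\R^n,\|\cdot\|)$ has regular barycenters, then
\begin{enumerate}[(i)]
\item the norm is strictly convex,
\item the norm is $2$-uniformly smooth,
\item $\det D^2h>0$ almost everywhere.
\end{enumerate}
For $n=2$ these conditions are also sufficient. For any $n$, conditions (i) and (ii) are sufficient if the norm is $2$-uniformly convex, or if it is definable in an o-minimal expansion of the real field (for instance semialgebraic).
\end{thm}

In other words, a normed plane has regular barycenters exactly when its unit circle is a $C^{1,1}$ curve whose curvature is positive almost everywhere. For $n\ge3$ we do not have a criterion covering all norms. Conditions (i)--(iii) are already insufficient in $\R^3$, see Remark \ref{rmk-dim3}. The theorem does settle the classical examples and the generic case.

\begin{coro}\label{coro-lp}
Let $n\ge2$. The space $\ell^p_n$, and the Schatten $p$-class of real $n\times n$ matrices, have regular barycenters if and only if $2\le p<\infty$. The norms on $\R^n$ with regular barycenters form a meagre set for the topology of locally uniform convergence.
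\end{coro}

The positive statements come from a general criterion which uses neither curvature nor entropy. It gives a short new proof of the theorem of Bertrand and Ma (Remark \ref{rmk-graph}), as well as the following result. Finsler metrics are assumed to be smooth and strongly convex off the zero section.

\begin{thm}\label{thm-finsler}
Every connected, complete, reversible Finsler manifold has regular barycenters.
\end{thm}

\medskip

\noindent{\bf Organisation of the paper:} Section \ref{sec-preli} collects facts about norms, and a way of recognising a barycenter from its potentials. In Section \ref{sec-fine} we compare a barycenter with an average of its small translates. This bounds the oscillation of the optimal plans which start from it, and leads to the criterion for absolute continuity. We then check this criterion in a normed plane. In Section \ref{sec-main} we construct potentials whose barycenter lives on a null set, and we prove the results stated above.

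\section{Preliminaries}\label{sec-preli}

\subsection{Normed spaces}

We write $u\cdot v$ and $|u|$ for the Euclidean scalar product and norm, and $|A|$ for the Lebesgue measure of a set. Symmetric matrices are identified with bilinear forms and ordered accordingly. The letters $c,C$ denote positive constants which may change from line to line. For the area formula and Aleksandrov's theorem on the Hessian of convex functions, see \cite{EG}.

Fix a norm on $\R^n$, with dual norm $\|\cdot\|_*$. The Legendre transform of $h$ is $h^*=\frac12\|\cdot\|_*^2$, and
$$\theta\in\partial h^*(\xi)\iff \xi\in\partial h(\theta)\iff \xi\cdot\theta=\|\theta\|^2=\|\xi\|_*^2 .$$
The norm is strictly convex if and only if $h^*$ is $C^1$. It is $2$-uniformly smooth if and only if $h^*-c|\cdot|^2$ is convex for some $c>0$.

If $\xi\ne0$ and $\theta\in\partial h^*(\xi)$, then squaring the inequality $\|\theta+u\|\ge|\xi\cdot(\theta+u)|/\|\xi\|_*$ gives
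\begin{equation}\label{eq-radial}
h(\theta+u)\ge h(\theta)+\xi\cdot u+\frac{(\xi\cdot u)^2}{2\|\xi\|_*^2}\qquad\text{for all }u\in\R^n.
\end{equation}
The same inequality holds with the roles of $h$ and $h^*$ exchanged.

\begin{lem}\label{lem-cone}
Assume (i)--(iii). For $k\ge1$, consider the closed cone
$$\mathcal R_k:=\{\theta;\ |\theta'-\theta|\le k\,|\nabla h(\theta')-\nabla h(\theta)|\text{ for all }\theta'\in\R^n\}.$$
Then $\D:=\R^n\setminus\bigcup_k\mathcal R_k$ is a Lebesgue-null cone which does not contain $0$.
\end{lem}

\begin{proof}
Since $\|\nabla h(\theta')\|_*=\|\theta'\|$, we have $0\notin\D$. At almost every $\theta$, the map $\nabla h$ has an invertible differential. For such a $\theta$, the ratio $|\nabla h(\theta')-\nabla h(\theta)|/|\theta'-\theta|$ is bounded away from $0$ for $\theta'$ near $\theta$ and for $\theta'$ near infinity. Elsewhere it is continuous, and it is positive because (i) makes $\nabla h$ injective.
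\end{proof}

\subsection{Wasserstein spaces and barycenters}

It is convenient to use the cost $\frac12d^2$ and to write $\T(\mu,\nu):=\frac12d_W(\mu,\nu)^2$. In a pair $(z,x)$, the first variable always refers to the barycenter. We use freely Kantorovich duality and the optimality of restrictions of optimal plans \cite[Theorems 4.6 and 5.10]{Villani}.

\begin{defn}[Contact pair]
Let $\psi$ be a continuous function on $(\R^n,\|\cdot\|)$. We call $(z,x)$ a \emph{contact pair} for $\psi$ if $z$ minimises $h(\cdot-x)-\psi$ on $\R^n$.
\end{defn}

The next lemma is the easy half of the duality for barycenters \cite{CE,AC}.

\begin{lem}\label{lem-verif}
Let $(\lambda_i)$ be finitely or countably many positive weights with sum $1$. Let $\psi_i$ be continuous functions such that
$$\sup_i|\psi_i(z)|\le C(1+|z|^2)\qquad\text{and}\qquad\sum_i\lambda_i\psi_i=0.$$
Let $Z$ and $X_i$ be uniformly bounded random vectors with laws $\mu$ and $\nu_i$. Assume that each $(Z,X_i)$ is almost surely a contact pair for $\psi_i$. Then $\mu$ is a barycenter of $\sum_i\lambda_i\delta_{\nu_i}$. It is the only one if, for some $i$, the function $h(\cdot-x)-\psi_i$ is strictly convex for every $x$.
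\end{lem}

\begin{proof}
Set $\varphi_i(x):=\inf_z\,(h(z-x)-\psi_i(z))$. The variables $\varphi_i(X_i)=h(Z-X_i)-\psi_i(Z)$ are uniformly bounded. For every $\mu'\in\was(\R^n)$,
$$\T(\mu',\nu_i)\ge\int\psi_i\diff\mu'+\int\varphi_i\diff\nu_i,$$
with equality when $\mu'=\mu$. The weighted sum of the right-hand sides does not depend on $\mu'$, so $\mu$ is a barycenter. Any barycenter $\mu'$ must give equality for each $i$. An optimal plan between $\mu'$ and $\nu_i$ is then concentrated on contact pairs for $\psi_i$. Under the last assumption, a contact pair is determined by its second component, and so $\mu'=\mu$.
\end{proof}

\section{Fine properties of optimal plans starting from a barycenter}\label{sec-fine}

\subsection{Oscillation of the momentum}

In this part and the next, $(E,d)$ is a proper metric space. We fix an open set $U\subset E$, identified by a homeomorphism with an open subset of $\R^n$, and a compact set $K\subset U$.

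\begin{defn}[Momentum]\label{def-momentum}
A \emph{momentum} on $K$ is a Borel map $\xi:K\times E\to\R^n$ for which there are $C_0,r_0>0$ with the following property. For all $z\in K$, $x\in E$ and $|u|\le r_0$, we have $z+u\in U$, $|\xi(z,x)|\le C_0(1+d(z,x))$, and
\begin{equation}\label{eq-semiconcave}
\tfrac12d(z+u,x)^2\le\tfrac12d(z,x)^2+\xi(z,x)\cdot u+C_0(1+d(z,x))\,|u|^2 .
\end{equation}
\end{defn}

For a $2$-uniformly smooth norm, $\xi(z,x)=\nabla h(z-x)$ is a momentum.

The following proposition says that, along a sequence of scales, the momentum of an optimal plan starting from a barycenter behaves on average like a Lipschitz function of $z$. The translations in its proof play the part which the heat flow plays in \cite{HLZ}. An \emph{$r$-cube} is a set $r(j+[0,1)^n)$ with $j\in\mathbb Z^n$.

\begin{prop}\label{prop-osc}
Let $\xi$ be a momentum on $K$ and let $\mu$ be a barycenter of $\PP\in\was(\was(E))$. For $\PP$-almost every $\nu$ there are $\Lambda<\infty$ and a sequence $r_k\downarrow0$ with the following property. For each optimal plan $\pi$ between $\mu$ and $\nu$ and each $k$, there is a map $m_k:\R^n\to\R^n$, constant on $r_k$-cubes, such that
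$$\int_{K\times E}|\xi(z,x)-m_k(z)|\diff\pi(z,x)\le\Lambda r_k .$$
\end{prop}

\begin{proof}
Let $0<r\le r_0/(3n)$. Define $\mu_r$ by leaving $\mu$ unchanged outside $K$, and replacing $\mu|_K$ by the average of its $2n$ translates by the vectors $\pm2nr\,e_i$. This measure does not depend on $\nu$.

Fix $\nu$ and an optimal plan $\pi$, and let $(Z,X)$ have law $\pi$. We construct a variable $Z''$ with law $\mu_r$. On $\{Z\notin K\}$ we put $Z''=Z$. The rest of the construction takes place on $\{Z\in K\}$, and $\EE$ denotes integration over this event.

Let $R$ be the $r$-cube containing $Z$, and write $\xi=\xi(Z,X)$. Let $m=m(R)$ be a vector whose $i$-th coordinate is a conditional median of $\xi_i$ given $R$. On an enlarged probability space, choose:
\begin{itemize}
\item signs $\sigma_1,\dots,\sigma_n$, each uniform on $\{\pm1\}$ given $R$, with $\sigma_i(\xi_i-m_i)=-|\xi_i-m_i|$; they exist since $m_i$ is a median, the case $\xi_i=m_i$ being decided by a suitably biased coin;
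\item an index $I$, uniform on $\{1,\dots,n\}$ and independent of the previous variables;
\item a variable $Z'$ which, given $R$, has the same law as $Z$ and is independent of the previous variables.
\end{itemize}
Then $Z'':=Z'+2nr\,\sigma_Ie_I$ has the required law. Moreover $|Z''-Z|\le3nr$, and $Z''-Z$ has mean zero given $R$. Writing $|\cdot|_1$ for the $\ell^1$ norm, we obtain
\begin{align*}
\EE[\xi\cdot(Z''-Z)]&=\EE[(\xi-m)\cdot(Z'-Z)]+2nr\,\EE[\sigma_I(\xi_I-m_I)]\\
&\le r\,\EE|\xi-m|_1-2r\,\EE|\xi-m|_1 .
\end{align*}
We now use $(Z'',X)$ as a coupling of $\mu_r$ and $\nu$. By \eqref{eq-semiconcave},
$$\frac1r\,\EE|\xi-m|_1\le\Delta_r(\nu):=\frac{\T(\mu,\nu)-\T(\mu_r,\nu)}{r^2}+9n^2C_0\,(1+d_W(\mu,\nu)).$$
In particular the continuous function $\Delta_r$ is nonnegative. Since $\mu$ is a barycenter, the first term of $\Delta_r$ has nonpositive integral with respect to $\PP$. Hence $\int\Delta_r\diff\PP$ is bounded independently of $r$. By Fatou's lemma, $\liminf_{j\to\infty}\Delta_{1/j}(\nu)<\infty$ for $\PP$-almost every $\nu$, which is the claim.
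\end{proof}

\subsection{Controlled sets}

Let $\mm$ be a Radon measure on $E$, extended to all subsets as an outer measure, and let $\xi$ be a momentum on $K$.

\begin{defn}[Controlled set]
A Borel set $\Gamma\subset K\times E$ is \emph{controlled} if there are $C,r_1>0$ such that, for all $z_0,\xi_0\in\R^n$ and $0<r\le r_1$,
$$\mm\big(\{x;\ \exists z,\ (z,x)\in\Gamma,\ |z-z_0|\le r,\ |\xi(z,x)-\xi_0|\le r\}\big)\le Cr^n .$$
\end{defn}

\begin{prop}[Criterion for absolute continuity]\label{prop-criterion}
Let $\mu$ be a barycenter of $\PP$, where $\PP(\was^{ac}(E))>0$. Assume that $|K|=0$, and that every optimal plan which gives mass to $K\times E$ gives mass to some controlled set. Then $\mu(K)=0$.
\end{prop}

\begin{proof}
Choose an absolutely continuous measure $\nu=f\mm$ satisfying the conclusion of Proposition \ref{prop-osc}, and an optimal plan $\pi$ between $\mu$ and $\nu$. Let $n_k$ be the number of $r_k$-cubes meeting $K$. Since $K$ is compact and null, $n_kr_k^n\to0$.

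Let $\Gamma$ be controlled, and let $L>0$ and $t\ge\sqrt n$. The pairs with $|\xi-m_k|>tr_k$ have mass at most $\Lambda/t$. We estimate the mass of the other pairs cube by cube, using their second marginal. For large $k$ this gives
$$\pi\big(\Gamma\cap\{f(x)\le L\}\big)\le\frac\Lambda t+n_k\,L\,C\,(tr_k)^n .$$
Letting $k$, then $t$, then $L$ tend to infinity, we get $\pi(\Gamma)=0$. By assumption, $\mu(K)=\pi(K\times E)=0$.
\end{proof}

In a normed space satisfying (i) and (ii) we have $x=z-\nabla h^*(\xi(z,x))$. Therefore, for a Borel set $B\subset\R^n$,
\begin{equation}\label{eq-lip-controlled}
\text{if }\nabla h^*|_B\text{ is Lipschitz, then }\{(z,x)\in K\times\R^n;\ \nabla h(z-x)\in B\}\text{ is controlled.}
\end{equation}

\subsection{Controlled sets in a normed plane}

Although the cone $\D$ of Lemma \ref{lem-cone} is null, an optimal plan may move all its mass in directions belonging to $\D$. In the plane we can handle this case, because the segments which start from one level set of a Kantorovich potential do not cross. The idea of cutting a quadratic transport along these level sets is due to Cavalletti \cite{Cav}.

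\begin{prop}\label{prop-plane}
Let a norm on $\R^2$ satisfy (i)--(iii), and let $K$ be compact. Every optimal plan $\pi$ which gives mass to $K\times\R^2$ gives mass to a controlled set.
\end{prop}

\begin{proof}
The sets $\{z\in K,\ z-x\in\mathcal R_k\}$ are controlled by \eqref{eq-lip-controlled}. We may thus assume that $\pi$ gives mass to a compact subset of $\{z\in K,\ z-x\in\D\}$. Let $\pi'$ be the restriction of $\pi$ to this subset, and fix $(z_*,x_*)\in\supp\pi'$.

\smallskip
\emph{Step 1: localisation.} We have $z_*\ne x_*$, and affine changes of coordinates preserve controlled sets. So we may assume that $x_*=0$, $z_*=(1,0)$ and $\nabla h(z_*)=(a,0)$ with $a>0$. Let $0<\varepsilon\le1/20$, and let $\Gamma$ be the support of the restriction of $\pi'$ to $\{|z-z_*|\le\varepsilon,\ |x|\le\varepsilon\}$. Then $\pi(\Gamma)>0$. We show that $\Gamma$ is controlled when $\varepsilon$ is small.

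By duality there are Lipschitz functions $\psi,\varphi$ on the two projections of $\Gamma$ such that $\psi(z)+\varphi(x)\le h(z-x)$, with equality on $\Gamma$. For $(z,x),(z',x')\in\Gamma$,
\begin{equation}\label{eq-potential}
h(z'-x')-h(z'-x)\le\varphi(x')-\varphi(x)\le h(z-x')-h(z-x).
\end{equation}
As $\nabla h$ is continuous, for small $\varepsilon$ this gives $|\varphi(x')-\varphi(x)+a(x_1'-x_1)|\le\frac a4|x'-x|$. Hence
\begin{equation}\label{eq-graph}
|x_1'-x_1|\le\tfrac4{3a}|\varphi(x')-\varphi(x)|+\tfrac13|x_2'-x_2| .
\end{equation}

\smallskip
\emph{Step 2: reduction to a level set.} Fix $z_0,\xi_0$ and $r\le1/20$. Let $\Gamma'$ be the compact set of pairs in $\Gamma$ with $|z-z_0|\le r$ and $|\xi-\xi_0|\le r$, and let $A$ be its second projection. We must show that $|A|\le Cr^2$.

On $\Gamma'$ we have $\varphi(x)=h^*(\xi(z,x))-\psi(z)$, so $\varphi(A)$ lies in an interval of length $Cr$. By \eqref{eq-graph}, the map $x\mapsto(\varphi(x),x_2)$ has a Lipschitz inverse. By Fubini's theorem, it is enough to prove that for every $s\in\R$ the set
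$$A_s:=\{x_2;\ x\in A,\ \varphi(x)=s\}$$
has measure at most $24r$. We may assume that $A_s\neq\emptyset$.

\smallskip
\emph{Step 3: the segments do not cross.} Consider the pairs $(z,x)\in\Gamma'$ with $\varphi(x)=s$. Write the line through $x$ and $z$ as the graph of $t\mapsto y+m(t-\frac12)$, and let $Y$ be the compact set of all heights $y$ obtained in this way. Put $t_1:=(z_0)_1-r$. For all these pairs,
$$|m|\le\tfrac12,\qquad |x_1|<\tfrac14,\qquad\tfrac34\le t_1\le z_1\le t_1+2r .$$

Two of these lines with different slopes cannot meet at a point $w$ with $\frac14<w_1<t_1$. Indeed, such a point would be interior to both segments $[x,z]$ and $[x',z']$. The triangle inequality through $w$, which is strict by (i), would give
$$\|z-x'\|+\|z'-x\|<\|z-x\|+\|z'-x'\|.$$
But \eqref{eq-potential} and $\varphi(x)=\varphi(x')$ imply $\|z-x'\|\ge\|z-x\|$ and $\|z'-x\|\ge\|z'-x'\|$.

It follows that $|m'-m|\le4|y'-y|$, so that the slope is a Lipschitz function $m(y)$ on $Y$. It also follows that the height at abscissa $t_1$,
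$$H(y):=y+(t_1-\tfrac12)\,m(y),$$
is nondecreasing on $Y$. Finally, from $x_2=y+m(x_1-\frac12)$ and \eqref{eq-graph} we get
$$|x_2'-x_2|\le5|y'-y|+\tfrac16|x_2'-x_2| .$$
Thus $x_2$ is a $6$-Lipschitz function of $y$, and $|A_s|\le6|Y|$.

\smallskip
\emph{Step 4: the measure of $Y$.} Extend $m$ and $H$ affinely across the gaps of $Y$. They remain Lipschitz, and $H$ remains nondecreasing. The set $m(Y)$ is null, because $(1,m(y))\in\D$ for $y\in Y$ and $\D$ is a null cone. The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a null set. Hence $\mathrm dH/\mathrm dy=1$ almost everywhere on $Y$, and
$$|Y|\le\max_YH-\min_YH .$$
For $y\in Y$, the number $H(y)=z_2-m\,(z_1-t_1)$ is within $2r$ of $(z_0)_2$. Therefore $|Y|\le4r$ and $|A_s|\le24r$.
\end{proof}

\section{Singular barycenters \& regularity}\label{sec-main}

\subsection{Potentials with large Hessian}

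In this part the norm is arbitrary. For a convex $C^1$ function $G$, the first-order condition shows that
\begin{equation}\label{eq-concave}
(z,z+\theta)\text{ is a contact pair for }-G\text{ whenever }\theta\in\partial h^*(\nabla G(z)).
\end{equation}
To use Lemma \ref{lem-verif} we need other potentials, adding up to $G$, which have contact pairs at the same points $z$. The next lemma provides them.

\begin{defn}
A positive definite matrix $Q$ is \emph{admissible} if the Aleksandrov Hessian of $h^*$ satisfies $D^2h^*<Q$ on a set of positive measure.
\end{defn}

Large multiples of the identity are always admissible.

\begin{lem}\label{lem-comp}
Let $Q$ be admissible and $\delta>0$. There is $\eta=\eta(Q,\delta)\in(0,1]$ with the following property. Let $f\in C^2(\R^n)$ satisfy $D^2f\le Q^{-1}$ and $|\nabla f|\le\eta$, and let $Z$ be a random vector. Then there are a vector $q$ with $|q|\le2$ and random vectors $X^+,X^-$ such that, with probability at least $1-\delta$ and for both signs,
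$$(Z,X^\pm)\text{ is a contact pair for }z\mapsto\pm q\cdot z+f(z).$$
Moreover $|X^\pm-Z|$ is bounded by a constant depending only on the norm.
\end{lem}

\begin{proof}
For $\rho>0$, let $S$ be the Borel set of points $\xi$ at which $h^*$ is differentiable and
$$h^*(\xi+v)\le h^*(\xi)+\nabla h^*(\xi)\cdot v+\tfrac12Q(v,v)\qquad\text{for all }|v|\le\rho .$$
We have $S=-S$. Since $D^2h^*$ is $0$-homogeneous, we can fix $\rho$ so small that $S$ has a density point $\xi_0$ in the Euclidean unit ball. Choose $\eta\le\min(1,\rho/2)$ such that
$$|B(\xi_0,2\eta)\setminus S|\le\tfrac\delta2\,|B(\xi_0,\eta)| .$$
Averaging over $q\in B(\xi_0,\eta)$, we find $q$ such that both $q+\nabla f(Z)$ and $q-\nabla f(Z)$ lie in $S$ with probability at least $1-\delta$. On this event $\pm q+\nabla f(Z)\in S$, and we set
$$X^\pm:=Z-\nabla h^*(\pm q+\nabla f(Z)).$$
Elsewhere we set $X^\pm=Z$.

It remains to check the contact property. Let $\xi=\pm q+\nabla f(z)\in S$ and $\theta=\nabla h^*(\xi)$. From $h(\theta+u)\ge(\xi+v)\cdot(\theta+u)-h^*(\xi+v)$ we get
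$$h(\theta+u)-h(\theta)-\xi\cdot u\ \ge\ \sup_{|v|\le\rho}\big(v\cdot u-\tfrac12Q(v,v)\big)=\inf_w\big(\tfrac12Q^{-1}(w,w)+\rho|u-w|\big),$$
where the equality is the formula for the Legendre transform of a sum. The function $g(u):=f(z+u)-f(z)-\nabla f(z)\cdot u$ is $\rho$-Lipschitz and satisfies $g(w)\le\frac12Q^{-1}(w,w)$. Hence $g(u)$ is at most the last infimum. This says that $(z,z-\theta)$ is a contact pair.
\end{proof}

When (ii) fails, $Q^{-1}$ can be made arbitrarily large in some direction. We use this to add faster and faster oscillations, in the manner of a Riesz product.

\begin{lem}\label{lem-riesz}
Assume that the norm is not $2$-uniformly smooth. Then there are admissible matrices $Q_j$ and smooth functions $f_j$ $(j\ge0)$, a unit vector $\ell$ and $T>0$ such that:
\begin{enumerate}
\item $D^2f_j\le Q_j^{-1}$, $\ |\nabla f_j|\le\eta(Q_j,2^{-j-2})$ and $|f_j(z)|\le1+|z|$;
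\item the function $G(z):=T\,\ell\cdot z+\sum_{j\ge0}2^{-j}f_j(z)$ is $C^1$ and strictly convex;
\item there is a bounded random contact pair $(Z,X)$ for $-G$ such that $Z$ takes its values in a null set and $X$ has an absolutely continuous law.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the matrices.} Let $B$ be the open Euclidean unit ball. Take any admissible $Q_0$, and $f_0(z):=\varepsilon\sqrt{1+|z|^2}$ with $\varepsilon>0$ so small that Item 1 holds for $j=0$. Choose $\kappa\in(0,1]$ with $D^2f_0\ge3\kappa\,\mathrm{Id}$ on $B$.

For each $k$, the matrix $D^2h^*$ has an eigenvalue less than $1/k$ on a set of positive measure. Otherwise $h^*-|\cdot|^2/(2k)$ would be convex, since the singular part of the Hessian of a convex function is nonnegative. This set is covered by the countably many sets $\{D^2h^*<Q\}$, where $Q$ is rational, positive definite and has an eigenvalue less than $1/k$. So one such $Q$ is admissible, and $Q^{-1}>k\,\ell'\otimes\ell'$ for a unit eigenvector $\ell'$. By compactness of the sphere, we obtain a unit vector $\ell$ and, for $j\ge1$, admissible $Q_j$ and unit vectors $\ell_j$ with
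\begin{equation}\label{eq-Qj}
Q_j^{-1}>8^j\,\ell_j\otimes\ell_j,\qquad|\ell_j-\ell|\le\kappa\,8^{-j-1}.
\end{equation}

\smallskip
\emph{Step 2: the functions.} Let $b:\R\to[0,4]$ be smooth and $1$-periodic, with mean $1$ and support in $[0,\frac13]+\mathbb Z$. Let $\beta$ be periodic with $\beta''=b-1$. Fix a nonzero $a_0\in C_c^\infty(B)$ with $0\le a_0\le\kappa$. Define by induction
$$a_j(z):=a_{j-1}(z)\,b(\ell_j\cdot z/t_j),\qquad f_j(z):=2^j\,t_j^2\,a_{j-1}(z)\,\beta(\ell_j\cdot z/t_j),$$
where $t_j>0$ is to be chosen. Note that $|a_j-a_{j-1}|\le4^j$. As $t_j\to0$, the function $f_j$ tends to $0$ in $C^1$, and
$$2^{-j}D^2f_j-(a_j-a_{j-1})\,\ell_j\otimes\ell_j\longrightarrow0\quad\text{uniformly}.$$
By periodic averaging, $\int a_j\to\int a_{j-1}$ and $\limsup|\supp a_j|\le\frac13|\supp a_{j-1}|$. In view of \eqref{eq-Qj}, we can take $t_j$ so small that Item 1 holds and
$$\big|2^{-j}D^2f_j-(a_j-a_{j-1})\,\ell\otimes\ell\big|\le\kappa2^{-j},\qquad\int a_j>\frac12\int a_0,\qquad|\supp a_j|\le\frac12|\supp a_{j-1}|,$$
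the first bound being in operator norm.

Choose $T$ so large that $\|\xi\|_*\ge\|\xi-T\ell\|_*+1$ whenever $|\xi-T\ell|\le2$. The partial sums $G_j:=T\,\ell\cdot z+\sum_{i\le j}2^{-i}f_i$ satisfy $D^2G_j=D^2f_0$ outside $B$, and
\begin{equation}\label{eq-hess}
\kappa\,\mathrm{Id}\le D^2G_j-a_j\,\ell\otimes\ell\le C\,\mathrm{Id}\qquad\text{on }B,
\end{equation}
with $C$ independent of $j$. The gradients $\nabla G_j$ converge uniformly to $\nabla G$, and $|\nabla G-T\ell|\le2$. Item 2 follows.

\smallskip
\emph{Step 3: a null set with a large gradient image.} The compact sets $\supp a_j$ decrease to a null set $\N$. Since $\nabla G_j$ is injective, \eqref{eq-hess} gives
$$|\nabla G_j(\supp a_j)|=\int_{\supp a_j}\det D^2G_j\ge\kappa^{n-1}\int a_j\ge\frac{\kappa^{n-1}}2\int a_0 .$$
Every neighbourhood of the compact set $\nabla G(\N)$ contains $\nabla G_j(\supp a_j)$ for large $j$. Hence $|\nabla G(\N)|>0$.

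\smallskip
\emph{Step 4: the contact pair.} Let $S$ be the set of points of $\nabla G(\N)$ at which $h^*$ is differentiable. For $\xi\in S$, put
$$z(\xi):=(\nabla G)^{-1}(\xi)\in\N,\qquad\theta(\xi):=\nabla h^*(\xi),\qquad x(\xi):=z(\xi)+\theta(\xi).$$
By \eqref{eq-concave}, $(z(\xi),x(\xi))$ is a contact pair for $-G$. We let $(Z,X)$ be this pair for $\xi$ uniformly distributed on $S$. To see that $X$ has a density, it is enough to prove that $\xi\mapsto x(\xi)$ has a Lipschitz inverse.

By \eqref{eq-hess}, $G(z+u)\le G(z)+\nabla G(z)\cdot u+C|u|^2$ for all $u\perp\ell$. Let $v^\perp$ denote the orthogonal projection of $v$ on $\ell^\perp$. Testing the supremum which defines the Legendre transform $G^*$ on the points $z(\xi)+u$ with $u\perp\ell$, we get
$$G^*(\xi+v)\ge G^*(\xi)+z(\xi)\cdot v+c\,|v^\perp|^2 .$$
Since $\theta$ is bounded on $S$, the dual form of \eqref{eq-radial} gives
$$h^*(\xi+v)\ge h^*(\xi)+\theta(\xi)\cdot v+c\,(\theta(\xi)\cdot v)^2 .$$
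By the choice of $T$,
$$T\,\theta(\xi)\cdot\ell\ge\|\xi\|_*\big(\|\xi\|_*-\|\xi-T\ell\|_*\big)\ge1,$$
so $|v^\perp|^2+(\theta(\xi)\cdot v)^2\ge c|v|^2$, uniformly on $S$. Thus $\Phi:=G^*+h^*$ satisfies
$$\Phi(\xi')\ge\Phi(\xi)+x(\xi)\cdot(\xi'-\xi)+c|\xi'-\xi|^2\qquad\text{for }\xi,\xi'\in S.$$
Exchanging $\xi$ and $\xi'$ and adding, we obtain $|x(\xi')-x(\xi)|\ge2c\,|\xi'-\xi|$.
\end{proof}

\subsection{Proof of the main results}

\subsubsection{Proof of Theorem \ref{thm-example}}

The potentials will be quadratic forms. The norm is designed so that its unit circle has zero curvature on a set of positive length. Write $e(t)=(\cos t,\sin t)$ and $e_1=e(0)$, and set
$$M_1=\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad M_2=\begin{pmatrix}1&-2\\-2&1\end{pmatrix},\qquad M_3=\begin{pmatrix}-2&0\\0&-2\end{pmatrix}.$$
These matrices are invertible and have the following properties:
\begin{itemize}
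\item $M_1+M_2+M_3=0$, and $M_i(e_1,e_1)\ne0$ for each $i$;
\item the vectors $M_ie_1$, namely $(1,2)$, $(1,-2)$ and $(-2,0)$, span three distinct lines;
\item $M_i$ is negative definite on the line $(M_ie_1)^\perp$.
\end{itemize}
For the last point, $M_1$ and $M_2$ take the value $-3$ at $(2,-1)$ and $(2,1)$ respectively.

\smallskip
\emph{Step 1: the set $\N$.} Let $\mathcal C\subset\R$ be compact with empty interior, and with $0$ as a density point. Let $\omega$ be a smooth function with $\omega(0)=0$, whose derivative is positive off $\mathcal C$ and vanishes to infinite order on $\mathcal C$. Then $\omega$ is strictly increasing. An interval of length $r\le1$ meeting $\mathcal C$ has an image of length at most $C_kr^k$, for every $k$. Hence $\omega(\mathcal C)$ has box dimension $0$, and
$$\N:=\{\rho\,e(t);\ 1\le\rho\le2,\ t\in\omega(\mathcal C)\}$$
is a compact set of Hausdorff dimension $1$.

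\smallskip
\emph{Step 2: the norm.} Let $\alpha_i(s)$ be a smooth determination of the argument of $M_ie(\omega(s))$. Put $s_i:=\alpha_i(0)$, and let $\sigma_i$ be the sign of $\det M_i$. The functions $\sigma_i\alpha_i$ are strictly increasing, and the $s_i$ are distinct modulo $\pi$. For small $a>0$ we can therefore find a smooth, strictly increasing $\alpha:\R\to\R$ such that
$$\alpha(s+\pi)=\alpha(s)+\pi\ \text{ for all }s,\qquad\alpha(s_i+\sigma_is)=\alpha_i(s)\ \text{ for }|s|\le a .$$
Define a curve by $\Theta'(s)=e(\alpha(s)+\frac\pi2)$ and $\Theta(0)=-\frac12\int_0^\pi\Theta'$. Then $\Theta(s+\pi)=-\Theta(s)$. So $\Theta$ is a smooth, centrally symmetric, closed curve whose tangent turns strictly monotonically through the angle $2\pi$. It is the unit circle of a strictly convex norm which is $C^\infty$ away from $0$. Its outer normal at $\Theta(s)$ is $e(\alpha(s))$.

For $|s|\le a$, the vector $M_ie(\omega(s))$ is an outer normal at $\Theta_i(s):=\Theta(s_i+\sigma_is)$. Consequently
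\begin{equation}\label{eq-dual-example}
\nabla h^*\big(M_ie(\omega(s))\big)=w_i(s)\,\Theta_i(s),\qquad\text{where }w_i(s):=M_ie(\omega(s))\cdot\Theta_i(s)>0 .
\end{equation}

\smallskip
\emph{Step 3: the contact pairs.} Since $M_i$ is negative on $(M_ie_1)^\perp$, the quadratic form
\begin{equation}\label{eq-form}
u\longmapsto\frac{(\xi\cdot u)^2}{\|\xi\|_*^2}-\varepsilon M_i(u,u)
\end{equation}
is positive definite for $\xi=M_ie_1$ and all small $\varepsilon>0$. Fix one such $\varepsilon$ for $i=1,2,3$, with moreover $M_i(e_1,e_1)\ne\varepsilon w_i(0)^2$. After decreasing $a$, the form \eqref{eq-form} stays positive definite when $\xi$ is a positive multiple of $M_ie(\omega(s))$ with $|s|\le a$.

Set $\psi_i(z):=\frac\varepsilon2M_i(z,z)$. For $1\le\rho\le2$ and $|s|\le a$, define
$$Z:=\rho\,e(\omega(s)),\qquad X_i:=Z-\nabla h^*(\varepsilon M_iZ).$$
Apply \eqref{eq-radial} with $\xi=\varepsilon M_iZ$. It shows that the increment of $h(\cdot-X_i)-\psi_i$ from $Z$ to $Z+u$ is at least half of \eqref{eq-form}. Thus $(Z,X_i)$ is a contact pair for $\psi_i$.

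We have $\sum_i\psi_i=0$, and $h(\cdot-x)-\psi_3$ is strictly convex. So Lemma \ref{lem-verif} applies, whatever the law of $(\rho,s)$. If $\nu_i$ denotes the law of $X_i$, the law $\mu$ of $Z$ is the unique barycenter of $\frac13\sum_i\delta_{\nu_i}$.

\smallskip
\emph{Step 4: the densities.} By \eqref{eq-dual-example}, $X_i=\rho\,V_i(s)$ with $V_i:=e(\omega)-\varepsilon w_i\Theta_i$. Since $\omega'(0)=0$ and $\Theta_i'(0)\perp M_ie_1$, we have $w_i'(0)=0$. Hence
$$V_i'(0)=-\varepsilon w_i(0)\,\Theta_i'(0)$$
is nonzero and orthogonal to $M_ie_1$. On the other hand,
$$V_i(0)\cdot M_ie_1=M_i(e_1,e_1)-\varepsilon w_i(0)^2\ne0 .$$
So $V_i(0)$ and $V_i'(0)$ are linearly independent. After decreasing $a$ once more, each map $(\rho,s)\mapsto X_i$ is a diffeomorphism from a neighbourhood of $[1,2]\times[-a,a]$ onto its image. In contrast, $Z\in\N$ whenever $s\in\mathcal C$.

For (a), give $(\rho,s)$ a density in $C^\infty_c((1,2)\times(-a,a))$ for which $s\in\mathcal C$ with probability at least $1-\delta$. This is possible because $0$ is a density point of $\mathcal C$. For (b), take $(\rho,s)$ uniform on $[1,2]\times(\mathcal C\cap[-a,a])$. \qed

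\subsubsection{Proof of Theorem \ref{thm-norms}}

\emph{Sufficiency.} Let $\mu$ be a barycenter of $\PP$, with $\PP(\was^{ac}(\R^n))>0$. By inner regularity, it is enough to show that $\mu(K)=0$ for every compact null set $K$. We use Proposition \ref{prop-criterion}.

For $n=2$, its hypothesis is Proposition \ref{prop-plane}. In the two other cases, $\R^n$ is a countable union of Borel sets on which $\nabla h^*$ is Lipschitz, so the hypothesis follows from \eqref{eq-lip-controlled}. Indeed, for a $2$-uniformly convex norm, $\nabla h^*$ is globally Lipschitz. For a definable norm, $\nabla h^*$ is a definable map. By $C^1$ cell decomposition \cite[Chapter 7]{vdD}, $\R^n$ is then a finite union of $C^1$ submanifolds on each of which this map is $C^1$, hence locally Lipschitz.

\smallskip
\emph{Necessity of (i).} Suppose that the unit sphere contains a segment $[\theta-u,\theta+u]$ with $u\ne0$. Choose $v$ with $v\cdot u=1$. Let $X$ be uniform on a cube, and let $\nu_0,\nu_1$ be the laws of $X$ and $X+2\theta$. By Jensen's inequality, $d_W(\nu_0,\nu_1)=2$. Put $Z:=X+\theta+tu$, where $t=t(X)\in[0,1)$ is chosen so that $v\cdot Z\in\mathbb Z$. Then $Z$ is at distance $1$ from both $X$ and $X+2\theta$. Its law is a midpoint of $\nu_0$ and $\nu_1$, hence a barycenter of $\frac12(\delta_{\nu_0}+\delta_{\nu_1})$. It is carried by countably many hyperplanes.

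\smallskip
\emph{Necessity of (ii).} Suppose that (ii) fails, and take the objects given by Lemma \ref{lem-riesz}. Apply Lemma \ref{lem-comp} to $Z$ and to each $f_j$, with $\delta=2^{-j-2}$. This gives vectors $q_j$ and variables $X_j^\pm$. All the contact conditions hold together with probability at least $\frac12$, and we condition on this event. The law of $X$ remains absolutely continuous, and the law of $Z$ remains singular. Fix $\theta_0\in\partial h^*(T\ell)$ and consider the following family.
$$\begin{array}{c|c|c}
\text{potential}&\text{variable in contact with }Z&\text{weight}\\\hline
-G&X&1/4\\
T\,\ell\cdot z&Z-\theta_0&1/4\\
\pm q_j\cdot z+f_j\quad(j\ge0)&X_j^\pm&2^{-j-3}\text{ for each sign}
\end{array}$$
The weights add up to $1$, and the weighted sum of the potentials is zero. The variables are uniformly bounded, and the potentials have uniformly linear growth. By Lemma \ref{lem-verif}, the law of $Z$ is a barycenter of a measure $\PP$ with $\PP(\was^{ac}(\R^n))\ge\frac14$.

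\smallskip
\emph{Necessity of (iii).} Assume (ii), and suppose that the cone $\{\det D^2h=0\}$ has positive measure. Let $Q$ be admissible. Take $f(z)=\varepsilon\sqrt{1+|z|^2}$, with $\varepsilon$ so small that Lemma \ref{lem-comp} applies with $\delta=\frac12$. The map $\nabla f$ is a diffeomorphism onto $B(0,\varepsilon)$. Let $\theta$ be uniform on $\{\det D^2h=0,\ |\nabla h|<\varepsilon/2\}$, and put
$$Z:=(\nabla f)^{-1}(\nabla h(\theta)),\qquad X:=Z+\theta .$$
By \eqref{eq-concave}, this is a contact pair for $-f$. Both $Z$ and $X$ are Lipschitz functions of $\theta$. On the set under consideration, the Jacobian of the first vanishes. The differential of the second is $(D^2f)^{-1}(D^2h+D^2f)$, which is invertible. By the area formula, $Z$ has a singular law and $X$ has an absolutely continuous law. We condition on the event given by Lemma \ref{lem-comp}. Then Lemma \ref{lem-verif} applies to the potentials $-f$ and $\pm q\cdot z+f$, with weights $\frac12,\frac14,\frac14$, and the law of $Z$ is a singular barycenter. \qed

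\begin{proof}[Proof of Corollary \ref{coro-lp}]
For $2\le p<\infty$, both norms satisfy (i) and (ii) \cite{BCL}. They are definable in the real exponential field, which is o-minimal \cite{Wilkie}. Both spaces contain $\ell^p_2$ isometrically, and this plane violates (ii) for $p<2$ and (i) for $p=\infty$. Finally, the norms for which $\nabla h$ is $k$-Lipschitz form a closed set. This set contains no polyhedral norm, so it is nowhere dense.
\end{proof}

\begin{rmk}\label{rmk-dim3}
Conditions (i)--(iii) are not sufficient in $\R^3$. Let $h_0$ correspond to the norm of Theorem \ref{thm-example}, and let $\chi\in C_c^\infty(\R^2)$ be an even probability density. Define a norm on $\R^2\times\R$ by
$$h^*(\xi,\tau):=\int h_0^*(\xi+\tau w)\,\chi(w)\diff w+\frac{\tau^2}2 .$$
This function is $C^1$ and strongly convex, which gives (i) and (ii). It is smooth on $\{\tau\ne0\}$, and $\nabla h^*(\xi,0)=(\nabla h_0^*(\xi),0)$. Hence $D^2h$ is invertible off the plane $\R^2\times\{0\}$, which gives (iii). Now take the variables of Theorem \ref{thm-example}(b), and an independent variable $W$ uniform on $[0,1]$. By \eqref{eq-radial} and \eqref{eq-form}, $((Z,W),(X_i,W))$ is a contact pair for $(z,t)\mapsto\psi_i(z)$. So the singular law of $(Z,W)$ is a barycenter of three absolutely continuous measures.
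\end{rmk}

\subsubsection{Proof of Theorem \ref{thm-finsler}}

Let $(E,F)$ be the manifold, and let $K$ be a compact null set in the domain $U$ of a chart. We must show that the barycenter gives no mass to $K$. We first construct a momentum on $K$ by the usual variation of the initial part of a geodesic, as in \cite{FF}, keeping track of the constant.

Choose $\rho\in(0,1]$ such that the closed $\rho$-neighbourhood $K'$ of $K$ lies in $U$. Choose $r_0\in(0,1]$ such that $K'':=K'+\overline B(0,r_0)\subset U$. The Lagrangian $L=F^2/2$ has a locally Lipschitz gradient. By homogeneity, for $y\in K''$ and $v\neq0$,
\begin{equation}\label{eq-lagr}
|\partial_v^2L(y,v)|\le C,\qquad|\partial_y\partial_vL(y,v)|\le C|v|,\qquad|\partial_y^2L(y,v)|\le C|v|^2 .
\end{equation}

For $z\in K$ and $x\in E$, select in a Borel way a minimising geodesic $\gamma:[0,1]\to E$ from $z$ to $x$, and set
$$\xi(z,x):=-\partial_vL(z,\dot\gamma(0)).$$
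Then $|\xi|\le C\,d(z,x)$. Let $\tau:=\rho/(1+d(z,x))$, so that $\gamma([0,\tau])\subset K'$. For $|u|\le r_0$, replace $\gamma(t)$ by $\gamma(t)+(1-t/\tau)u$ on $[0,\tau]$. The new curve joins $z+u$ to $x$, so its action is at least $\frac12d(z+u,x)^2$. By the Euler--Lagrange equation, the first variation of the action is $\xi\cdot u$. All the velocities involved are bounded by $C/\tau$. By \eqref{eq-lagr}, the Taylor remainder of the action is therefore at most
$$\int_0^\tau C\,\frac{|u|^2}{\tau^2}\diff t=\frac C\rho\,(1+d(z,x))\,|u|^2 .$$
This proves \eqref{eq-semiconcave}.

The point $x$ is the base point of the image of $(z,-\xi)$ under the time-one map of the geodesic flow on $T^*E$. This flow is complete. It is locally Lipschitz, because its Hamiltonian is $2$-homogeneous in the fibres and smooth off the zero section, hence locally $C^{1,1}$. Thus, on each set $\{z\in K,\ d(z,x)\le k\}$, the point $x$ stays in a compact set and is a Lipschitz function of $(z,\xi)$. These sets are controlled and they cover $K\times E$. Proposition \ref{prop-criterion} concludes the proof. \qed

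\begin{rmk}\label{rmk-graph}
The same criterion gives the theorem of Bertrand and Ma \cite{BM}. Consider a locally finite metric graph with edge lengths bounded below, and let $K$ be a compact null subset of an open edge $U$. Let $\sigma=\pm1$ be the initial direction of a geodesic from $z\in K$ to $x$, chosen in a Borel way. For $|u|$ smaller than the distance from $K$ to the ends of the edge, $d(z+u,x)\le|d(z,x)-\sigma u|$. So $\xi=-\sigma\,d(z,x)$ is a momentum. For small $r$, the conditions $|z-z_0|\le r$ and $|\xi-\xi_0|\le r$ force $\big|d(z_0,x)-|\xi_0|\big|\le2r$. In a bounded part of the graph, such points $x$ form a set of length at most $Cr$. Hence the sets $\{z\in K,\ d(z,x)\le k\}$ are controlled, and the barycenter gives no mass to $K$.
\end{rmk}

\end{document}
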